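\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\seq}{\subseteq}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Product-full sets detect nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $A$ be a finite, nonempty subset of a group with $A\seq AA$. Lev, Nagy,
and Pach proved that if the group is abelian, then some product of distinct
elements of $A$ is the identity. We show that this fails already for groups
with an abelian subgroup of index $2$. In every virtually nilpotent group,
however, the identity is a product in which each element of $A$ is used a
bounded number of times, the bound being independent of $A$. Among the linear
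groups of characteristic $0$, no other group has this property.
\end{abstract}

\maketitle

\section{Introduction: Product-full vs Product-one-free}

Call a subset $A$ of a group \emph{product-full} if $A\seq AA$. By a
\emph{word} over $A$ we mean a finite sequence of elements of $A$; formal
inverses are not allowed. We use the same symbol for a word and for the
product of its letters. A word is \emph{product-one} if it is nonempty and its
product is $1$. The \emph{multiplicity} of a word is the largest number of
times that a single letter occurs in it.

Lev, Nagy, and Pach~\cite{LNP} proved that in an abelian group, every finite,
nonempty, product-full set admits a product-one word of multiplicity $1$. This
settled a problem of Zaimi~\cite{Z}, on which partial results had been
obtained by Banakh and Ravsky~\cite{BR}. Neither the assumption nor the
conclusion refers to commutativity, and Banakh~\cite{B} has asked whether it
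is needed:
\begin{center}\emph{
Does every finite, nonempty, product-full subset of a group contain distinct
elements whose product, in some order, is $1$?}
\end{center}

For a finite, nonempty, product-full set $A$, let $\mu(A)$ be the smallest
multiplicity of a product-one word over $A$. Such words do exist. Indeed,
factoring $a_1=a_2b_1$, $a_2=a_3b_2$, and so on, we find $i<j\le|A|+1$ with
$a_i=a_j$, and then $b_{j-1}\dotsm b_i=1$. Hence
\begin{equation}\label{e:triv}
  \mu(A)\le|A|.
\end{equation}
For a group $G$, let $\mu^*(G)$ be the supremum of $\mu(A)$ over all finite,
nonempty, product-full sets $A\seq G$. The theorem of~\cite{LNP} says that
$\mu^*(G)=1$ for abelian $G$. We know of no earlier result showing that
$\mu^*(G)>1$ is possible, or that $\mu^*(G)$ is finite for all nilpotent
groups.

The answer to Banakh's question turns out to be negative. What survives of the
abelian theorem is a bound independent of $A$, and it survives in a much
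larger class of groups.

\begin{theorem}\label{t:main}
For every integer $c\ge1$ there is a constant $\kappa_c$ with the following
property. If a group $G$ has a subgroup of finite index $d$ which is nilpotent
of class at most $c$, then $\mu^*(G)\le\kappa_cd$. One can take $\kappa_1=2$.
\end{theorem}

By Gromov's theorem~\cite{G}, this covers all finitely generated groups of
polynomial growth. For linear groups, finitely generated or not, we determine
exactly when such a bound exists.

\begin{theorem}\label{t:linear}
Let $G$ be a subgroup of $\GL_n(\F)$, where $\F$ is a field.
\begin{itemize}
\item[(i)] If $\F$ has characteristic $0$, then $\mu^*(G)$ is finite if and
  only if $G$ is virtually nilpotent.
\item[(ii)] If $\F$ has positive characteristic, then $\mu^*(G)$ is finite if
  and only if $G$ is virtually solvable.
\end{itemize}
\end{theorem}

Our last theorem shows that both the dependence on the index in
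Theorem~\ref{t:main} and the trivial estimate~\eqref{e:triv} are best possible
up to constant factors.

\begin{theorem}\label{t:lower}\leavevmode
\begin{itemize}
\item[(i)] For every $d\ge2$ there is a finite group $G$ with an abelian
  subgroup of index $d$ such that $\mu^*(G)\ge d$. For $d=2$, a group of order
  $576$ contains a nine-element product-full set in which no nonempty product
  of distinct elements is $1$.
\item[(ii)] The wreath product $\Z\wr\Z$ and the free group of rank $2$
  contain arbitrarily large finite product-full sets $A$ with
  $\mu(A)\ge|A|/12$.
\end{itemize}
\end{theorem}

The argument of~\cite{LNP} adds up linear relations, which forgets the order
of the factors. We keep track of the order, and look for an element which
occurs \emph{twice} in an economical factorization of itself. It is supplied
by the following lemma. Digraphs may have loops and parallel arcs, and
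$\Gamma[U]$ denotes the subgraph of $\Gamma$ induced by $U$.

\begin{lemma}\label{l:main}
Let $\Gamma$ be a finite, nonempty digraph with all out-degrees equal to $2$.
Then there is a set $U$ of vertices such that $\Gamma[U]$ is strongly
connected and has more than $|U|$ arcs, every vertex in $U$ receives at most
three arcs from $U$, and every other vertex receives at most one arc from $U$.
\end{lemma}

In the language of groups, this has the following consequence.

\begin{lemma}\label{l:word}
Let $A$ be a finite, nonempty, product-full subset of a group $G$, and let
$H\le G$ have finite index $d$. Then there are an element $b\in A$ and
(possibly empty) words $L,M,R$ over $A$ such that
  $$ b=LbMbR $$
holds in $G$, and the word $LbMR$ has multiplicity at most $2d$. Moreover, the
elements
  $$ p:=L,\qquad q:=bM,\qquad r:=bRb^{-1} $$
satisfy $pqr=1$ and lie in a common conjugate of $H$.
\end{lemma}

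\begin{proof}
For each $a\in A$ fix a factorization $a=a'a''$ with $a',a''\in A$. Let
$\Omega$ be the set of right cosets of $H$. Consider the digraph on
$\Omega\times A$ in which the two arcs leaving $(\omega,a)$ go to
$(\omega,a')$ and $(\omega a',a'')$. A sequence of vertices
$(\omega_1,a_1),\dotsc,(\omega_k,a_k)$ will be called a \emph{chain} if
$\omega_{i+1}=\omega_ia_i$ for all $i<k$. To \emph{expand} a term
$(\omega,a)$ is to replace it with the two terms
$(\omega,a'),(\omega a',a'')$. This turns a chain into a chain, and changes
neither $\omega_1$ nor the product $a_1\dotsm a_k$.

Let $U$ be as in Lemma~\ref{l:main}, and write $\delta(w)$ for the number of
arcs from $U$ to a vertex $w$. Some vertex $v=(\omega,b)\in U$ has
$\delta(v)\ge2$. By strong connectivity, we can list $U$ as
$v=v_1,v_2,\dotsc,v_s$ so that every $v_i$ with $i>1$ receives an arc from an
earlier vertex. Start with the one-term chain $v$, and for $i=1,\dotsc,s$
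expand one occurrence of $v_i$. An occurrence is available, since one has been
created before and none has yet been expanded.

In the resulting chain, $v$ occurs $\delta(v)\in\{2,3\}$ times. Any other
$w\in U$ occurs $\delta(w)-1\le2$ times, and any $w\notin U$ occurs
$\delta(w)\le1$ times. Cutting the chain at two occurrences of $v$ and reading
off the second coordinates, we get $b=LbMbR$. With one occurrence of $v$
deleted, no vertex occurs more than twice, so that $LbMR$ has multiplicity at
most $2|\Omega|=2d$. Finally, the definition of a chain gives
$\omega L=\omega$ and $\omega bM=\omega$. Thus $p$, $q$, and $r=(pq)^{-1}$ lie
in the stabilizer of $\omega$, which is a conjugate of $H$.
\end{proof}

The case $c=1$ of Theorem~\ref{t:main} follows at once: if $H$ is abelian,
then
  $$ LbRM=prq=pqr=1, $$
and the word $LbRM$ has multiplicity at most $2d$.

Lemma~\ref{l:main} is proved in Section~\ref{s:lemma}, and the general case of
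Theorem~\ref{t:main} in Section~\ref{s:nilp}. The constructions behind
Theorem~\ref{t:lower} are given in Section~\ref{s:wreath}; one of them is then
used in Section~\ref{s:linear} to prove Theorem~\ref{t:linear}.

Several things are not achieved here. For $c=d=1$, Theorem~\ref{t:main} gives
multiplicity $2$, so it does not contain the theorem of~\cite{LNP}. For groups
with an abelian subgroup of index $d\ge2$, we only locate the largest value of
$\mu^*$ between $d$ and $2d$. We do not estimate $\kappa_c$ for $c\ge2$, and
we have no characterization of the finiteness of $\mu^*$ valid for all groups.

\section{Proof of Lemma~\ref{l:main}}\label{s:lemma}

We use induction on the number of vertices. The idea of eliminating a vertex
of in-degree at most $1$, and the contraction in Case~1 below, come from the
proof of~\cite[Lemma~1]{LNP}. That proof can stop as soon as a loop appears.
Ours cannot, since a single cycle has too few arcs, and we record the loops
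encountered by coloring arcs.

Suppose, then, that an arbitrary set of arcs of $\Gamma$ is colored red. We
show that there is a set $U$ of vertices such that
\begin{itemize}
\item[(a)] $\Gamma[U]$ is strongly connected, and it has more than $|U|$ arcs
  or contains a red arc;
\item[(b)] every vertex in $U$ receives at most three arcs from $U$, of which
  at most two are red;
\item[(c)] every vertex outside $U$ receives at most one arc from $U$.
\end{itemize}
The lemma is the case where no arc is red. Notice that by (a), every vertex in
$U$ receives at least one arc from $U$.

If all in-degrees equal $2$, as they do when $\Gamma$ has one vertex, we take
for $U$ a strongly connected component with no outgoing arcs. It spans $2|U|$
arcs, and (a)--(c) hold.

Otherwise, as the average in-degree is $2$, some vertex $e$ has in-degree at
most $1$. If $e$ receives no arc from another vertex, we delete it along with
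its outgoing arcs. The set given by the induction hypothesis then works for
$\Gamma$ too.

We can therefore assume that exactly one arc $\alpha$ enters $e$, and that it
comes from a vertex $f\ne e$. Let $\beta$ be the other arc leaving $f$, and
let $g$ be its head; thus, $g\ne e$.

\medskip\noindent\emph{Case 1: $g\ne f$.}
Form a digraph $\Gamma'$ by deleting $e$, $f$, and the four arcs leaving them,
and redirecting to $g$ all remaining arcs that entered $f$. If $\beta$ is red,
color all redirected arcs red; make no other changes of color. All out-degrees
in $\Gamma'$ equal $2$. Let $U'$ satisfy (a)--(c) in $\Gamma'$.

Suppose first that $g\notin U'$, or that $\Gamma$ has no arc from $U'$ to $f$.
Then $\Gamma[U']$ and $\Gamma'[U']$ coincide, colors included. In $\Gamma$,
the vertex $e$ receives no arc from $U'$. If $g\notin U'$, then $f$ and $g$
together receive at most one arc from $U'$; otherwise, $f$ receives none.
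Hence $U:=U'$ works.

Suppose now that $g\in U'$ and that $\Gamma$ has an arc from $U'$ to $f$. Put
$U:=U'\cup\{f\}$. Each redirected arc of $\Gamma'[U']$ corresponds to a walk
of length $2$ through $f$, so $\Gamma[U]$ is strongly connected. It has one
vertex and one arc (namely, $\beta$) more than $\Gamma'[U']$. If $\Gamma'[U']$
contains a red arc, then this arc or $\beta$ is red in $\Gamma$. This gives
(a).

The arcs from $U$ to $f$ correspond to some of the arcs from $U'$ to $g$ in
$\Gamma'$, with red arcs corresponding to red ones; so, (b) holds at $f$. The
vertex $g$ gains the arc $\beta$ but loses at least one redirected arc, which
is red if $\beta$ is; so, (b) holds at $g$. The vertex $e$ receives only
$\alpha$, and nothing changes at the other vertices. This gives (b) and (c).

\medskip\noindent\emph{Case 2: $g=f$.}
Now $\beta$ is a loop. If it is red, we take $U:=\{f\}$. If not, form
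$\Gamma'$ by deleting $f$, $\alpha$, and $\beta$, redirecting to $e$ all
remaining arcs that entered $f$, and coloring these arcs red. All out-degrees
in $\Gamma'$ equal $2$, and the arcs entering $e$ are exactly the redirected
ones. Let $U'$ satisfy (a)--(c) in $\Gamma'$.

If $e\notin U'$, then $U:=U'$ works, since in $\Gamma$ it sends at most one
arc to $f$ and none to $e$.

If $e\in U'$, then by (a) and (b), the number of arcs from $U'$ to $e$ in
$\Gamma'$ is $1$ or $2$, all of them being red. Put $U:=U'\cup\{f\}$. As
above, $\Gamma[U]$ is strongly connected. It has two arcs more than
$\Gamma'[U']$, hence at least $|U'|+2>|U|$ arcs. The vertex $f$ receives at
most two arcs from $U'$, and also the loop $\beta$, which is not red. The
vertex $e$ receives only $\alpha$, and nothing changes at the other vertices.
Thus (a)--(c) hold, and the induction is complete.

\section{The nilpotent groups}\label{s:nilp}

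In the notation of Lemma~\ref{l:word}, the element $r$ involves an inverse,
but the elements $r^kq=bR^kM$ with $k\ge0$ do not. We show that in a nilpotent
group they suffice, together with $p$, to produce the identity. The next lemma
is a special case of a known property of nilpotent groups (see, for instance,
Shafrir~\cite{S}); we include a proof. We write $[u,v]:=uvu^{-1}v^{-1}$.

\begin{lemma}\label{l:semigroup}
Let $N$ be the free nilpotent group of rank $2$ and class $c$. If a
subsemigroup $T\seq N$ maps onto $N/[N,N]$, then $T=N$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=1$ being trivial. Let $c\ge2$, and let
$Z=\gamma_c(N)$ be the last nontrivial term of the lower central series. It is
central and free abelian of finite rank, and it is generated by the
commutators $[u,v]$ with $u\in\gamma_{c-1}(N)$ and $v\in N$. The induction
hypothesis, applied to $N/Z$, gives $TZ=N$. Put $P:=T\cap Z$.

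Given $u$ and $v$ as above, choose $z_1,z_2,z_3,z_4\in Z$ so that $uz_1$,
$vz_2$, $u^{-1}z_3$, and $v^{-1}z_4$ lie in $T$, and let $z:=z_1z_2z_3z_4$.
For every $k\ge1$, the set $P$ contains
  $$ (uz_1)^k(vz_2)^k(u^{-1}z_3)^k(v^{-1}z_4)^k=[u,v]^{k^2}z^k. $$
Interchanging the first two factors, and also the last two, we see that it
contains $[u,v]^{-k^2}z^k$ as well. Letting $k\to\infty$, we conclude that a
homomorphism $Z\to\R$ which is nonnegative on $P$ vanishes at all these
commutators, and hence is zero.

Consequently, the convex cone generated by $P$ is the whole space
$Z\otimes\R$. Let $w\in P$, $w\ne1$. By Carath\'eodory's theorem, the vector
opposite to $w$ is a nonnegative combination of linearly independent vectors
of $P$, and the coefficients are then rational. Thus $w^{-k}\in P$ for some
$k\ge1$, whence $w^{-1}=w^{k-1}w^{-k}\in P$. So, $P$ is closed under
inversion.

For $t\in T$, choose $t'\in T$ with $tt'\in Z$. Then $tt'\in P$, and
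$t^{-1}=t'(tt')^{-1}\in T$. Hence $T$ is a subgroup. As $TZ=N$ with $Z$
central, $T$ contains all commutators of $N$. Therefore $Z\seq T$ and $T=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The case $c=1$ was settled in the Introduction. In general, let $p_0,q_0$ be
free generators of the group $N$ of Lemma~\ref{l:semigroup}, and put
$r_0:=(p_0q_0)^{-1}$. The images of
  $$ p_0,\quad q_0,\quad r_0q_0,\quad r_0^2q_0 $$
in $N/[N,N]\cong\Z^2$ are $(1,0)$, $(0,1)$, $(-1,0)$, and $(-2,-1)$, and they
generate $\Z^2$ as a semigroup. By the lemma, there is a nonempty word $W$ in
four letters, depending only on $c$, such that
$W(p_0,q_0,r_0q_0,r_0^2q_0)=1$. It is not a power of the first letter, since
$p_0$ has infinite order.

Let $H\le G$ be the given nilpotent subgroup, let $A\seq G$ be finite,
nonempty, and product-full, and apply Lemma~\ref{l:word}. The elements $p,q,r$
lie in a nilpotent group of class at most $c$ and satisfy $pqr=1$, so they are
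the images of $p_0,q_0,r_0$ under a homomorphism. It follows that
  $$ W(L,\ bM,\ bRM,\ bRRM)=1. $$
The left-hand side is a word over $A$, and it is nonempty as it contains $b$.
Each of the four arguments has multiplicity at most $4d$. We can therefore
take for $\kappa_c$ four times the length of $W$.
\end{proof}

\section{The wreath products}\label{s:wreath}

Let $m\ge2$ be a power of $2$. For elements $x,t$ of an arbitrary group, put
$y:=x^m$ and $z:=y^{-m}$, and consider the following expressions, which we
call \emph{letters}:
\begin{align*}
  &\text{\emph{horizontal}:} && x,\ x^2,\ x^4,\ \dotsc,\ x^m,\ \text{and } z;\\
  &\text{\emph{ascending}:} && ty^i \quad (0\le i\le m);\\
  &\text{\emph{descending}:} && y^it^{-1}w \quad (0\le i\le m,\ w\in\{x,z\}).
\end{align*}
The set $A_m(x,t)$ of their values is product-full. Indeed,
$x^{2k}=x^k\cdot x^k$, and for $w\in\{x,z\}$ and $1\le i\le m$ we have
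\begin{gather*}
  w=t\cdot t^{-1}w,\qquad ty^i=ty^{i-1}\cdot y,\qquad t=ty^m\cdot z,\\
  y^it^{-1}w=y\cdot y^{i-1}t^{-1}w,\qquad t^{-1}w=z\cdot y^mt^{-1}w.
\end{gather*}

Recall that $\Z\wr\Z$ has standard generators $x,t$, where the conjugates
$x_s:=t^sxt^{-s}$ ($s\in\Z$) form a basis of a free abelian normal subgroup,
and the quotient is infinite cyclic, generated by $t$.

\begin{lemma}\label{l:wreath}
Let $x,t$ be the standard generators of $\Z\wr\Z$. If a nonempty product of
letters equals $1$, then some letter is used in it at least $m/3$ times.
\end{lemma}

\begin{proof}
Suppose that each letter is used at most $\mu$ times. Read the product from
left to right, and call the sum of the exponents of $t$ read so far the
\emph{level}. A factor $x^k$ read at level $s$ contributes $x_s^k$. As the
product is $1$, the final level is $0$, and the exponents of $x$ read at any
one level add up to $0$.

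Let $s$ be the lowest level visited. The factor $y^i$ of an ascending or a
descending letter is read at the higher of the two levels which this letter
connects, and thus never at level $s$. The only powers of $x$ read at level
$s$ are, therefore, horizontal letters and the final factors $w$ of descending
letters. At least one of these is actually read there: since the final level
equals the initial one, some letter ends at level $s$, and it cannot be
ascending.

All these powers have nonzero exponents, and the only negative one is the
exponent $-m^2$ of $z$. Hence the positive exponents read at level $s$ add up
to at least $m^2$. On the other hand, their sum is at most
  $$ \mu(1+2+4+\dotsb+m)+\mu(m+1)=3m\mu, $$
and the assertion follows.
\end{proof}

Let $\cW_m$ be the set of all nonempty formal products of letters in which
each letter is used fewer than $m/3$ times. We view it as a finite set of
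group words in the variables $x,t$. Call a pair of elements of a group
\emph{$m$-generic} if no word of $\cW_m$ takes the value $1$ on it. We record
three facts.
\begin{itemize}
\item[(G1)] If $(x,t)$ is $m$-generic, then $\mu(A_m(x,t))\ge m/3$.
\item[(G2)] A pair with an $m$-generic homomorphic image is $m$-generic.
\item[(G3)] The standard generators of $\Z\wr\Z$ are $m$-generic for all $m$.
\end{itemize}
For (G1), represent each element of $A_m(x,t)$ by one fixed letter; a
product-one word of multiplicity less than $m/3$ would then give a word of
$\cW_m$ with value $1$. Fact (G2) is clear, and (G3) restates
Lemma~\ref{l:wreath}.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We start with (ii). By (G2) and (G3), both groups contain a pair $(x,t)$ which
is $m$-generic for all $m$. For $m\ge8$, the set $A:=A_m(x,t)$ has at most
$3m+\log_2m+5\le4m$ elements, so that $\mu(A)\ge m/3\ge|A|/12$ by (G1). In
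view of~\eqref{e:triv}, these sets are arbitrarily large.

For (i) we use a finite version of the construction. Let $k:=2d-1$, and let
$K$ be a power of $2$ exceeding $2(d-1)^2$. Put
  $$ G:=(\Z/kK\Z)^d\rtimes\langle t\rangle, $$
where $t$ has order $2d(d-1)$ and permutes the $d$ coordinates cyclically. The
first factor and $t^d$ together generate an abelian subgroup of index $d$. Let
$x$ generate the first coordinate, so that $y:=x^K$ has order $k$, and let
  $$ A:=\{x,x^2,x^4,\dotsc,x^K\}\cup\{ty^i,\ y^it^{-1}x\colon 0\le i<k\}. $$
This set is product-full by the identities above, with $i$ now read modulo
$k$. For $d=2$ and $K=4$ we have $|G|=12^2\cdot4=576$ and $|A|=9$.

Assume that some product-one word over $A$ has multiplicity at most $d-1$, and
define the levels, which are integers, as before. There are at most $(d-1)k$
ascending letters in the word, and at most $(d-1)k$ descending ones. As
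$(d-1)k$ is less than the order of $t$, the two numbers are equal, and the
final level is $0$. For $s\in\Z/d\Z$, consider the levels congruent to $s$,
and denote by
\begin{itemize}
\item $N_s$ the number of descending letters ending at these levels;
\item $C_s$ the sum of the exponents of the letters $x,x^2,\dotsc,x^{K/2}$
  read there;
\item $B_s$ the number of the letters $x^K$ read there;
\item $Y_s$ the sum of the exponents $i$ of those factors $y^i$ of ascending
  and descending letters which are read there.
\end{itemize}
Since the product of the word is $1$, we have
\begin{equation}\label{e:cong}
  N_s+C_s+K(B_s+Y_s)\equiv0\pmod{kK},\qquad s\in\Z/d\Z.
\end{equation}
Any two adjacent levels are connected by as many ascending letters as
descending ones; hence, $Y_s=0$ whenever $N_{s-1}=0$. The bound on the
multiplicity gives $B_s\le d-1$ and
\begin{equation}\label{e:sum}
  \sum_s(N_s+C_s)\le(d-1)(k+K-1)=(d-1)K+2(d-1)^2<dK.
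\end{equation}

If all $N_s$ are positive, then by~\eqref{e:cong}, each $N_s+C_s$ is a
positive multiple of $K$, contradicting~\eqref{e:sum}. Otherwise, there is an
$s$ with $N_{s-1}=0$ and $N_s+C_s+B_s>0$. Indeed, if all the numbers $N_s$
vanish, then all letters are horizontal and we take $s=0$; if not, we take $s$
with $N_{s-1}=0<N_s$. For this $s$ we have $Y_s=0$ and
  $$ 0<N_s+C_s+KB_s<dK+(d-1)K=kK, $$
contradicting~\eqref{e:cong}. Hence $\mu(A)\ge d$.
\end{proof}

Free groups are residually nilpotent, and $\cW_m$ is finite. Therefore, for
every $m$, some nilpotent group contains an $m$-generic pair. By (G1), the
constant $\kappa_c$ in Theorem~\ref{t:main} must tend to infinity with $c$.

\section{The linear groups}\label{s:linear}

We need the following standard facts about a connected linear algebraic group
$\mathbf G$ over an algebraically closed field $\F$; see~\cite{H} for the
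first three, and~\cite{T} for the last one.
\begin{itemize}
\item[(L1)] A Borel subgroup of $\mathbf G$ is the semidirect product of a
  torus and a connected, normal, unipotent subgroup. If a Borel subgroup is
  nilpotent, then so is $\mathbf G$.
\item[(L2)] If $\mathbf G\le\GL_n(\F)$ is solvable, then it is conjugate to a
  group of upper triangular matrices.
\item[(L3)] If $\mathbf G$ is not solvable, then some subgroup of $\mathbf G$
  maps onto $\mathrm{PGL}_2(\F)$.
\item[(L4)] If $\F$ is not algebraic over a finite field, then
  $\mathrm{PGL}_2(\F)$ contains a free subgroup of rank $2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Enlarging $\F$, we assume that it is algebraically closed and contains an
element $\tau$ transcendental over the prime field. Let $\overline G$ be the
Zariski closure of $G$ in $\GL_n(\F)$, and let $\mathbf G$ be its identity
component. The subgroup $H:=G\cap\mathbf G$ has finite index $d$ in $G$.

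The ``if'' part of (i) is contained in Theorem~\ref{t:main}. For the ``if''
part of (ii), suppose that $\F$ has characteristic $\ell>0$ and that $G$ is
virtually solvable. The closure of a solvable subgroup of finite index in $G$
is solvable and contains $\mathbf G$. By (L2), the group $[H,H]$ consists of
unipotent matrices, and so its exponent divides $\ell^n$. Given a finite,
nonempty, product-full set $A\seq G$, apply Lemma~\ref{l:word}. Since $pqr=1$,
the element $LbRM=prq$ lies in a conjugate of $[H,H]$. Therefore
$(LbRM)^{\ell^n}=1$, and $\mu^*(G)\le2d\ell^n$.

For the ``only if'' parts, it suffices to show that when $G$ is not of the
stated kind, some subgroup of $\mathbf G$ maps onto $\Z\wr\Z$. Indeed, by (G2)
and (G3), the set of $m$-generic pairs in $\overline G\times\overline G$ is
then nonempty for every $m$. It is Zariski open because $\cW_m$ is finite, and
so it meets the dense subset $G\times G$. Now (G1) gives $\mu^*(G)=\infty$.

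If $G$ is not virtually solvable, then $\mathbf G$ is not solvable. By (L3)
and (L4), some subgroup of $\mathbf G$ maps onto the free group of rank $2$,
and hence onto $\Z\wr\Z$. This completes the proof of (ii).

Suppose, finally, that $\F$ has characteristic $0$ and that $G$ is not
virtually nilpotent. Then $\mathbf G$ is not nilpotent. By (L1), it contains a
torus $\mathbf T$ which normalizes, but does not centralize, a connected
unipotent subgroup $\mathbf U$. In characteristic $0$, the exponential map is
a bijection from the Lie algebra of $\mathbf U$ onto $\mathbf U$ which
commutes with conjugation. Hence $\mathbf T$ acts nontrivially on this Lie
algebra, and we can find in it a nonzero nilpotent matrix $X$ such that
  $$ hXh^{-1}=\chi(h)X\qquad(h\in\mathbf T) $$
with a nontrivial character $\chi$ of $\mathbf T$. As $\chi$ maps $\mathbf T$
onto $\F^\times$, there is $t\in\mathbf T$ with $\chi(t)=\tau$. Put
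$x:=\exp X$. The conjugates $t^sxt^{-s}=\exp(\tau^sX)$ commute, and since
$\tau$ is transcendental, they form a basis of a free abelian group. This
group contains no power $t^s$ with $s\ne0$, as such a power does not commute
with $x$. Thus $\langle x,t\rangle\cong\Z\wr\Z$, which proves (i).
\end{proof}

The same argument settles the problem for connected Lie groups, linear or not.

\begin{corollary}
A connected real Lie group $G$ has $\mu^*(G)<\infty$ if and only if it is
nilpotent.
\end{corollary}

\begin{proof}
One direction follows from Theorem~\ref{t:main}. If $G$ is not nilpotent, then
neither is its image under the adjoint representation, the kernel being
central. This image is connected, so each of its subgroups of finite index is
Zariski dense in it; hence, it is not virtually nilpotent. By the proof of
Theorem~\ref{t:linear}, it contains an $m$-generic pair for every $m$. So does
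$G$ by (G2), and (G1) applies.
\end{proof}

\end{document}
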